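\documentclass{amsart}

\title{Conditional independence is undecidable for positive distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage[all]{xy}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\begin{abstract}
  We encode Hilbert space representations of finitely presented
  involutive monoids by conditional independence statements that
  strictly positive distributions can satisfy. It follows that the
  implication problem for conditional independence is undecidable, and
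  has no recursively enumerable axiomatization, for strictly positive
  distributions, for Gaussian vectors, for arbitrary random variables,
  and for quantum states. The same encoding disproves Mat\'u\v{s}'s
  conjecture that rational probabilities realize every conditional
  independence structure: any real algebraic number can be forced.
\end{abstract}

\maketitle

\section{Introduction}

A conditional independence statement can do two different jobs. It can
say that one random variable is a function of others, and thereby
express algebraic laws. It can also say that one noisy channel is the
composite of two others. Strictly positive distributions, the usual
setting of graphical models and the motivation for the graphoid
axioms~\cite{pearlpaz}, leave room only for the second job. This
article shows that the second job can express algebraic laws as well.
Section~\ref{sec:encoding} translates any finite system of equations
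between products of operators and their adjoints into statements of the
forms $X \indep Z$ and $X \indep Z \mid Y$, where $X,Y,Z$ are distinct
single variables.

The \emph{implication problem} asks whether finitely many conditional
independence statements entail another one. Studen\'y showed that it
has no finite axiomatization~\cite{studeny}. Geiger and Pearl decided
special cases, among them some for positive distributions, and raised
the question of decidability in general~\cite{geigerpearl}. For
discrete variables the answer is negative, by work of Li~\cite{li} and
of K\"uhne and Yashfe~\cite{kuhneyashfe}; see~\cite{yashfe} for an
extension to limits of entropy functions. These proofs build groups out
of functional dependences between variables. A positive distribution
has no nontrivial dependence of that kind, and to our knowledge the
positive case has remained open.

Our way around this obstacle has a parallel in work of Heunen, Contreras, and
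Cattaneo~\cite{hcc}. They observed that a groupoid can be specified
without diagonal maps, by a dagger and the Frobenius law, and that much
of this survives the removal of units. Positivity imposes just these
restrictions: a variable cannot be copied, and no channel between two
variables is an identity.
Conditional expectations have a dagger, and we impose the Frobenius law
on suitable squares of them. Their polar parts then form a groupoid,
along which operators can be moved from one pair of variables to
another.

Section~\ref{sec:machines} applies the translation to Turing machines.
One reduction proves undecidability for positive distributions and for
every larger class, including arbitrary random variables, as well as for
nonsingular Gaussian vectors, positive polynomial densities, and quantum
states. In none of these settings can the valid implications be
recursively enumerated. For arbitrary random variables the invalid ones
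cannot be enumerated either.\footnote{It matters that the number of
  values of a variable, or the dimension of a Gaussian vector, is not
  fixed in advance. Once it is fixed, the problem belongs to the
  decidable theory of the real field~\cite{tarski}.}

Section~\ref{sec:fields} applies the translation to number fields.
Mat\'u\v{s} conjectured that the conditional independence structure of
any finite distribution can also be realized with rational
probabilities~\cite{matus}; see also~\cite{boege:ingleton}. Boege
refuted the analogue for scalar Gaussian
variables~\cite{boege:gaussian}, but in the discrete case one must
exclude rational realizations on alphabets of every size. We show that
the conjecture is false, and that no proper subfield of the real
algebraic numbers can take the place of $\Q$ in it.

\section{Distributions and representations}
\label{sec:encoding}

A \emph{distribution} on a finite set $V$ is a joint law of random
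variables $(X_v)_{v \in V}$ with values in arbitrary measurable spaces.
It is \emph{finite} when each variable has finitely many values, and
\emph{positive} when moreover every combination of values has nonzero
probability. A finite distribution is \emph{over} a subfield
$K \subseteq \R$ when all its probabilities lie in $K$.

A \emph{statement} is an assertion $X_A \indep X_B \mid X_C$ for
disjoint $A,B,C \subseteq V$. An \emph{implication}
$\Sigma \Rightarrow \sigma$ consists of a finite set $\Sigma$ of
statements and one more statement $\sigma$. It \emph{fails} for a
distribution that satisfies $\Sigma$ but not $\sigma$, and is
\emph{valid} in a class when it fails for no member of that class. For
distinct $u,v,w \in V$ we abbreviate
\[
  [u,w] \;\text{ for }\; X_u \indep X_w, \qquad\qquad
  [u,v,w] \;\text{ for }\; X_u \indep X_w \mid X_v,
\]
and we identify each of these with its reversal. As in the theory of
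maximal correlation~\cite{renyi}, we study such statements through
conditional expectation operators. All Hilbert spaces of operators and
random variables below are real, and $\dag$ denotes the adjoint.

\begin{definition}
  An \emph{arrangement} on $V$ is a family $(H_v)_{v \in V}$ of closed
  subspaces of a Hilbert space. Write $M_{uv} \colon H_v \to H_u$ for
  the orthogonal projection, so that $M_{uv}^\dag = M_{vu}$. The
  arrangement \emph{satisfies} $[u,w]$ when $M_{uw}=0$, and satisfies
  $[u,v,w]$ when
  \[
    \tag{M} M_{uw} = M_{uv} M_{vw}.
  \]
\end{definition}

\begin{lemma}\label{lem:arrangement}
  Given a distribution, let $H_v$ be the space of square-integrable
  functions of $X_v$ with mean zero. This arrangement satisfies every
  statement $[u,v,w]$ that the distribution satisfies. It satisfies
  $[u,w]$ if and only if the distribution does.
\end{lemma}
\begin{proof}
  Let $f \in H_u$ and $g \in H_w$. If $X_u \indep X_w \mid X_v$, then
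  \[
    \langle f,g \rangle
    = \mathbb{E}\big[\, \mathbb{E}[f \mid X_v] \,
      \mathbb{E}[g \mid X_v] \,\big]
    = \langle M_{vu}f, M_{vw}g \rangle,
  \]
  which is (M). The variables $X_u$ and $X_w$ are independent exactly
  when all such $f$ and $g$ are uncorrelated.
\end{proof}

On elements, the Frobenius law of~\cite{hcc} says that $ab=cd$ holds
exactly when some $e$ satisfies $b=ed$ and $c=ae$. In a groupoid, with
inversion as dagger, this $e$ is $a^\dag c = b d^\dag$. In other words,
a square that commutes along one diagonal also commutes along the other.
Conditional independence can demand this property.

\begin{definition}
  The \emph{Frobenius statements} of a $4$-cycle $(s,t,u,v)$ of distinct
  elements of $V$ are $[s,t,u]$, $[s,v,u]$, $[t,s,v]$, and $[t,u,v]$.
  In an arrangement they give
  \[
    \tag{F}
    M_{st}M_{tu} = M_{su} = M_{sv}M_{vu}, \qquad
    M_{ts}M_{sv} = M_{tv} = M_{tu}M_{uv}.
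  \]
\end{definition}

Next we describe the algebraic problems to be encoded.

\begin{definition}
  A \emph{presentation} $\PP$ consists of a finite set of letters with
  an involution $a \mapsto a^*$, including two letters $0=0^*$ and
  $1=1^*$; finitely many equations between words; and a word $z$ called
  the \emph{target}. A \emph{representation} assigns to each letter a
  bounded operator $\rho(a)$ on one Hilbert space, such that
  \[
    \rho(0)=0, \qquad \rho(1)=1, \qquad \rho(a^*)=\rho(a)^\dag,
  \]
  and such that the equations hold when $\rho$ is extended
  multiplicatively to words. It is a \emph{witness} when
  $\rho(z) \neq 0$. It is \emph{over} $K$ when the space has a finite
  basis in which the matrices of the inner product and of all $\rho(a)$
  have entries in $K$.
\end{definition}

We may introduce a new letter, together with a formal adjoint, for each
prefix of each word that occurs in $\PP$. This does not affect the
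existence of witnesses, in general or over $K$. In this section we
therefore assume that $z$ is a letter, that every equation has the form
$ab=c$ for letters $a,b,c$, and that $a1=a$ is among the equations for
every letter $a$. Triangular presentations are also the starting point
of~\cite{kuhneyashfe}.

\begin{definition}\label{def:implication}
  Given $\PP$, build a graph with vertex set $S$ as follows. Each
  oriented edge is labelled by a letter, and reversing an edge replaces
  its label $a$ by $a^*$.
  \[
    \xymatrix{
      s \ar^-{a}[r] \ar_-{c}[d] & t \ar^-{b}[d] \\
      v \ar_-{1}[r] & u
    }
    \qquad\qquad
    \xymatrix{
      s \ar_-{a}[d] \ar^-{1}[r] & p \ar_-{a}[d] \ar^-{1}[r]
      & p' \ar_-{a}[d] \ar^-{1}[r] & s' \ar_-{a}[d] \\
      t \ar_-{1}[r] & q \ar_-{1}[r] & q' \ar_-{1}[r] & t'
    }
  \]
  For each equation $ab=c$, take a square on four new vertices, as on
  the left. Call its edges, in both orientations, \emph{principal}. For
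  each ordered pair of principal edges $(s,t)$ and $(s',t')$ with the
  same label $a$, not necessarily distinct, attach a \emph{ladder} with
  four new vertices $p,q,p',q'$, as on the right.

  Let $V$ consist of $S$ and three more elements $o,o',o''$. The set
  $\Sigma_\PP$ comprises:
  \begin{enumerate}
  \item[(A)] the Frobenius statements of $(o,o',s,o'')$ for each
    $s \in S$;
  \item[(L)] the Frobenius statements of the three squares of each
    ladder;
  \item[(E)] $[s,t,u]$ and $[s,v,u]$ for the square of each equation;
  \item[(U)] $[s,o,t]$ for each edge $(s,t)$ labelled $1$;
  \item[(Z)] $[s,t]$ for each edge $(s,t)$ labelled $0$.
  \end{enumerate}
  The statement $\sigma_\PP$ is $[s,u]$, taken in the square of the
  equation $z1=z$.
\end{definition}

The implication $\Sigma_\PP \Rightarrow \sigma_\PP$ is computable from
$\PP$. The next two subsections show that its counterexamples correspond
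to witnesses of $\PP$.

\subsection{From distributions to representations}

Throughout this subsection, $(H_v)$ is an arrangement that satisfies
$\Sigma_\PP$. No statement speaks directly about a loop such as
$M_{os}M_{so}$. The Frobenius law supplies the missing information.

\begin{lemma}\label{lem:loop}
  The positive operator $h=M_{os}M_{so}$ on $H_o$ does not depend on
  $s \in S$.
\end{lemma}
\begin{proof}
  By (A) and (F),
  \[
    M_{os}M_{so} = M_{oo'} M_{o's} M_{so''} M_{o''o}
    = M_{oo'} M_{o'o''} M_{o''o}. \qedhere
  \]
\end{proof}

Let $H$ be the closure of the range of $h$. On $H$, the operator $h$ is
injective and has dense range. By Lemma~\ref{lem:loop}, the polar
decomposition of each $M_{so}$ has the form
\[
  M_{so} = U_s h^{1/2}, \qquad U_s \colon H \to H_s, \qquad
  U_s^\dag U_s = 1.
\]
The partial isometries $U_sU_t^\dag \colon H_t \to H_s$ thus form a
groupoid with object set $S$, in which the dagger is inversion. It lets
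us compare operators that belong to different edges. Put
\[
  A_{st} = U_s^\dag M_{st} U_t \colon H \to H,
\]
so that $A_{st}^\dag = A_{ts}$. If the edge $(s,t)$ is labelled $1$,
then (U) gives
\begin{equation}\label{eq:unit}
  M_{st} = U_s h U_t^\dag, \qquad A_{st}=h.
\end{equation}

\begin{lemma}\label{lem:transport}
  Let $(s,t)$ and $(p,q)$ be consecutive vertical edges of a ladder.
  Then:
  \begin{enumerate}
  \item $M_{st}U_t = U_sA_{st}$;
  \item $A_{st}$ commutes with $h$;
  \item $A_{st}=A_{pq}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By (L) we have $M_{st}M_{tq}=M_{sp}M_{pq}$ and
  $M_{ps}M_{st}=M_{pq}M_{qt}$. Substituting~\eqref{eq:unit} in the first
  equation and composing with $U_q$ gives
  \[
    M_{st}U_t h = U_s h A_{pq}.
  \]
  As $h$ has dense range and $U_s$ has closed range, the range of
  $M_{st}U_t$ lies in that of $U_s$. This proves (1). We also get
  $A_{st}h = hA_{pq}$, and the second equation similarly gives
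  $hA_{st}=A_{pq}h$. Hence
  \[
    A_{st}h^2 = hA_{pq}h = h^2A_{st}.
  \]
  An operator that commutes with $h^2$ commutes with its positive square
  root $h$, which proves (2). Now $hA_{st}=hA_{pq}$, and (3) follows
  because $h$ is injective.
\end{proof}

Every letter $a$ labels some principal edge $(s,t)$, and any two such
edges are joined by a ladder. So $A_a=A_{st}$ is well defined, and
parts (1) and (2) of the lemma apply to every principal edge.

\begin{lemma}\label{lem:equations}
  We have $A_0=0$, $A_1=h$, and $A_{a^*}=A_a^\dag$. Each equation $ab=c$
  gives $A_aA_b=A_ch$. If $A_z=0$, then the arrangement satisfies
  $\sigma_\PP$.
\end{lemma}
\begin{proof}
  The first three identities follow from (Z), from~\eqref{eq:unit}, and
  from reversing an edge. In the square of $ab=c$, (E) gives
  $M_{st}M_{tu}=M_{sv}M_{vu}$. Compose with $U_s^\dag$ on the left and
  $U_u$ on the right. By Lemma~\ref{lem:transport}(1), the result is
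  $A_aA_b=A_cA_1$. In the square of $z1=z$ we have
  \[
    M_{su} = M_{st}M_{tu} = M_{st}U_thU_u^\dag = U_sA_zhU_u^\dag,
  \]
  which proves the last claim.
\end{proof}

\begin{proposition}\label{prop:sound}
  If $\Sigma_\PP \Rightarrow \sigma_\PP$ fails for an arrangement, then
  $\PP$ has a witness. If it fails for a finite distribution over $K$,
  then $\PP$ has a witness over $K$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:equations}, $A_z \neq 0$. For $\delta>0$, let
  $H^\delta \subseteq H$ be the spectral subspace of $h$ for
  $[\delta,\infty)$. It is invariant under all $A_a$, and $h$ has a
  bounded inverse on it. Hence
  \[
    \rho(a) = h^{-1}A_a
  \]
  is a representation on $H^\delta$. The union of the spaces $H^\delta$
  is dense in $H$, so one of these representations is a witness.

  For a finite distribution over $K$, use the arrangement of
  Lemma~\ref{lem:arrangement}. Each $H_v$ is finite-dimensional and
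  spanned by $K$-valued functions. Inner products of such functions lie
  in $K$, so the projections $M_{uv}$ preserve them. It follows that $H$
  has a basis of $K$-valued functions. Now $h$ is invertible on all of
  $H$, and for a principal edge $(s,t)$ labelled $a$ we have
  \[
    \rho(a) = h^{-2} \, h^{1/2} A_a h^{1/2}
    = h^{-2} M_{os} M_{st} M_{to}
  \]
  on $H$. The right-hand side has entries in $K$.
\end{proof}

\subsection{From representations to distributions}

Now let $\rho$ be a witness of $\PP$ on a Hilbert space $H$, and let
$\varepsilon>0$ be a small rational number. We first prescribe operators
for all pairs of variables, and then construct a distribution to match.

By a \emph{diagonal} we mean a pair of opposite vertices in a square of
a ladder, or the pair $\{s,u\}$ in the square of an equation. Every
ladder has its own four new vertices. Consequently two different squares
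in $S$ share at most two vertices, a diagonal belongs to only one
square, and no diagonal is an edge. In particular, no three-element
subset of $V$ supports two different statements $[u,v,w]$ of
$\Sigma_\PP$.

\begin{definition}
  For distinct $u,v \in V$, define operators $N_{uv}=N_{vu}^\dag$ on $H$
  by
  \begin{align*}
    N_{oo'} = N_{oo''} = N_{so'} = N_{so''} & = \varepsilon
      && \text{for } s \in S, \\
    N_{o'o''} = N_{os} & = \varepsilon^2
      && \text{for } s \in S, \\
    N_{st} & = \varepsilon^4 \rho(a)
      && \text{for an edge $(s,t)$ labelled $a$}, \\
    N_{su} & = N_{st}N_{tu}
      && \text{for a diagonal of a square $(s,t,u,v)$},
  \end{align*}
  and $N_{uv}=0$ for all remaining pairs.
\end{definition}

\begin{lemma}\label{lem:operators}
  These operators are well defined. They satisfy $N_{uw}=N_{uv}N_{vw}$
  for each $[u,v,w] \in \Sigma_\PP$, and $N_{uw}=0$ for each
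  $[u,w] \in \Sigma_\PP$. For $\sigma_\PP=[s,u]$ we have
  $N_{su} \neq 0$.
\end{lemma}
\begin{proof}
  The two paths around a diagonal give the same operator. In the square
  of an equation this says $\rho(a)\rho(b)=\rho(c)$, and in a ladder it
  says $\rho(a) \cdot 1 = 1 \cdot \rho(a)$. This settles (E) and (L).
  Condition (A) amounts to $\varepsilon\varepsilon=\varepsilon^2$,
  condition (U) to $\varepsilon^2\varepsilon^2=\varepsilon^4$, and
  condition (Z) to $\rho(0)=0$. For $\sigma_\PP$ we get
  $N_{su}=\varepsilon^8\rho(z)$.
\end{proof}

\begin{proposition}\label{prop:gaussian}
  The implication $\Sigma_\PP \Rightarrow \sigma_\PP$ fails for a family
  of jointly Gaussian sequences. If $H$ is finite-dimensional, it fails
  for Gaussian vectors with nonsingular joint covariance.
\end{proposition}
\begin{proof}
  We may assume that $H$ is separable, by restricting to the closed
  invariant subspace generated by a vector outside the kernel of
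  $\rho(z)$. Put $N_{vv}=1$. For small $\varepsilon$, the block operator
  $(N_{uv})$ on $H^V$ is positive and invertible. So there are centred,
  jointly Gaussian variables $W_v(\xi)$, linear in $\xi \in H$, with
  \[
    \mathbb{E}[W_u(\xi)W_v(\eta)] = \langle \xi, N_{uv}\eta \rangle.
  \]
  Let $X_v$ list the values of $W_v$ on an orthonormal basis of $H$.

  If $N_{uw}=N_{uv}N_{vw}$, then the variables
  $W_u(\xi)-W_v(N_{vu}\xi)$ are uncorrelated with $(X_v,X_w)$, and hence
  jointly independent of it. Therefore $[u,v,w]$ holds. Also, $[u,w]$
  holds exactly when $N_{uw}=0$. Now apply Lemma~\ref{lem:operators}.
\end{proof}

For finite variables, $[u,v,w]$ is stronger than (M), because it also
constrains the interaction of all three variables. In the Hoeffding
decomposition of a density~\cite{hoeffding}, these interactions can be
prescribed separately.

\begin{proposition}\label{prop:positive}
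  If $\rho$ is over $K$, then $\Sigma_\PP \Rightarrow \sigma_\PP$ fails
  for a positive distribution over $K$. It also fails for a distribution
  on $[0,1]^V$ with a strictly positive polynomial density.
\end{proposition}
\begin{proof}
  Orthogonalize the given basis over $K$ to get $e_1,\ldots,e_n$, and
  put $\mu_i=\langle e_i,e_i \rangle$. Rescaling the inner product does
  not change adjoints, so we may assume $\sum_i \mu_i=1$. Let $\mu$ be
  the probability measure on $\Omega=\{\pm1,\ldots,\pm n\}$ that gives
  $i$ and $-i$ the mass $\mu_i/2$ each. Identify $e_i$ with the function
  that is $1$ at $i$, is $-1$ at $-i$, and vanishes elsewhere. This
  embeds $H$ isometrically in the functions on $\Omega$ with mean zero.

  Associate with an operator $T$ on $H$ the kernel
  \[
    T(x,y) = \sum_i \frac{(Te_i)(x) \, e_i(y)}{\mu_i}.
  \]
  It integrates to zero in either variable, vanishes only if $T=0$, and
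  satisfies
  \[
    T^\dag(y,x)=T(x,y), \qquad
    \int T(x,y) \, T'(y,x') \, d\mu(y) = (TT')(x,x').
  \]
  Define a function on $\Omega^V$ by
  \begin{align*}
    D(x) = 1 & + \sum_{\{u,v\}} N_{uv}(x_u,x_v) \\
    & + \sum_{[u,v,w] \in \Sigma_\PP}
      \big( N_{uv}(x_u,x_v) \, N_{vw}(x_v,x_w) - N_{uw}(x_u,x_w) \big).
  \end{align*}
  Its values lie in $K$, and are positive when $\varepsilon$ is small.
  By Lemma~\ref{lem:operators}, each summand other than $1$ integrates
  to zero in each of the two or three variables that index it. So $D$ is
  a probability density with respect to the product measure $\mu^V$. The
  marginal density of a set of variables consists of the summands
  indexed within that set.

  The marginal density of $(X_u,X_w)$ is therefore
  $1+N_{uw}(x_u,x_w)$, and $[u,w]$ holds exactly when $N_{uw}=0$. If
  $[u,v,w] \in \Sigma_\PP$, then it is the only term of the second sum
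  indexed within $\{u,v,w\}$. The marginal density of $(X_u,X_v,X_w)$ is
  then
  \[
    \big(1+N_{uv}(x_u,x_v)\big) \big(1+N_{vw}(x_v,x_w)\big),
  \]
  and this factorization gives $[u,v,w]$. Thus $\Sigma_\PP$ holds and
  $\sigma_\PP$ does not.

  For the last claim, let $\mu$ be Lebesgue measure on $[0,1]$, and
  identify the $e_i$ with suitably scaled nonconstant Legendre
  polynomials for that interval. The rest of the argument is the same.
\end{proof}

\subsection{The correspondence}

Lemma~\ref{lem:arrangement} and
Propositions~\ref{prop:sound}, \ref{prop:gaussian},
and~\ref{prop:positive} combine as follows.

\begin{theorem}\label{thm:correspondence}
  A presentation $\PP$ has a witness if and only if
  $\Sigma_\PP \Rightarrow \sigma_\PP$ fails for some distribution, if
  and only if it fails for some arrangement. For a subfield
  $K \subseteq \R$, the following are equivalent:
  \begin{enumerate}
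  \item $\PP$ has a witness over $K$;
  \item $\Sigma_\PP \Rightarrow \sigma_\PP$ fails for a finite
    distribution over $K$;
  \item $\Sigma_\PP \Rightarrow \sigma_\PP$ fails for a positive
    distribution over $K$. \qed
  \end{enumerate}
\end{theorem}

\section{Machines and implications}
\label{sec:machines}

This section builds a presentation that has a witness over $\Q$ if a
given machine halts, and no witness at all if it does not. We use Post's
simulation of machines by equations between words~\cite{post}, modified
so that the computation keeps emitting a central factor. Where that
factor has norm less than $1$, an endless computation drives the initial
word to zero. Norm estimates along an endless computation are also used
in~\cite{msz}, for a different problem about operator algebras.

Consider a deterministic Turing machine $T$ with one tape, started on
the blank tape. Some of its instructions are marked, and we say that $T$
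\emph{signals} when it executes one of those.

\subsection{From machines to presentations}

First replace $T$ by a machine $T'$ that simulates it, but pauses after
each signal. During the pause, $T'$ runs a binary counter on a second
track over the $L$ cells that $T$ has visited so far. It executes a
designated instruction, called a \emph{tick}, for each of the $2^L$
values of the counter. This needs only $L+O(1)$ cells, and $T'$ ticks at
no other time. The machine $T'$ halts if $T$ does.

A \emph{configuration} of $T'$ is a word ${\vdash}\,u\,q\,v\,{\dashv}$,
where $u,v$ are words of tape symbols and $q$ is a state. Write $\Box$
for the blank symbol, and $x$ for the initial configuration. Consider an
instruction that reads $a$ in state $q$, writes $b$, and enters state
$q'$. If it moves right, it gives the rule $qa \to bq'$. If it moves
left, it gives the rules
\[
  cqa \to q'cb \quad\text{for each tape symbol $c$}, \qquad
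  {\vdash}qa \to {\vdash}q'\Box b.
\]
We add the rule $q{\dashv} \to q\Box{\dashv}$ for each state $q$. A rule
is a tick when it comes from a tick instruction.

Three properties of these rules will be used. At most one rule applies
to a configuration, in at most one place. No rule shortens a word. For
each rule $\ell \to r$ and all words $u,v$, the word $u \ell v$ is a
configuration if and only if $urv$ is.

\begin{definition}
  The presentation $\PP_T$ has as letters $0$ and $1$; the symbols that
  occur in configurations and a letter $e$, all with formal adjoints;
  and three self-adjoint letters $\tau,p,p'$. Its equations say that
  $\tau$ commutes with every letter, that
  \[
    pp=p, \qquad p'p'=p', \qquad pp'p=\tau p, \qquad ep=0,
  \]
  and that for each rule $\ell \to r$ we have $\ell=\tau r$ if the rule
  is a tick, and $\ell=r$ otherwise. The target is $ep'px$.
\end{definition}

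\begin{lemma}\label{lem:infinite}
  If $T$ signals infinitely often, then $\PP_T$ has no witness.
\end{lemma}
\begin{proof}
  Take a representation, and omit $\rho$ from the notation. The spectral
  projections of $\tau$ commute with every letter. Following the
  computation to the end of each pause gives equations $x=\tau^n w_n$
  for arbitrarily large $n$, where $w_n$ is a word of length at most
  $\log_2 n+O(1)$. Since there are finitely many letters, $\|w_n\|$ is
  bounded by a polynomial in $n$.

  For $0<\delta<1$, let $E_\delta$ be the spectral projection of $\tau$
  for $[-\delta,\delta]$. Then $\|xE_\delta\| \leq \delta^n\|w_n\|$ for
  arbitrarily large $n$, so $xE_\delta=0$. Letting $\delta$ tend to $1$
  shows that $x=xE=Ex$, where $E$ is the spectral projection for
  $\R \setminus (-1,1)$.

  For $\xi$ in the range of $pE$ we have
  \[
    \|\xi\| \leq \|\tau\xi\| = \|pp'\xi\| \leq \|p'\xi\|.
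  \]
  As $p'$ is an orthogonal projection, this forces $p'\xi=\xi$. Hence
  $p'pE=pE$, and $ep'px = ep'pEx = epEx = 0$.
\end{proof}

\subsection{From computations to witnesses}

In the opposite direction, we represent letters by shifts on the
translates of a function on words. This is the standard construction
from the theory of weighted automata~\cite{berstelreutenauer}.

\begin{lemma}\label{lem:finite}
  If $T$ signals only finitely often, then $\PP_T$ has a witness. If $T$
  halts, then $\PP_T$ has a witness over $\Q$.
\end{lemma}
\begin{proof}
  Let $k$ be the number of symbols that occur in configurations. In this
  proof, words are formed from those symbols only. Suppose that $w$ is a
  configuration whose sequence of rewritings meets that of $x$. Then the
  sequence starting at $w$ contains a finite number $n(w)$ of ticks, and
  we put $f(w)=2^{-n(w)}$. For every other word, put $f(w)=0$. Then
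  $0 \leq f \leq 1$ and $f(x)>0$. For each rule $\ell \to r$ and all
  words $u,v$, the properties listed above give
  \begin{equation}\label{eq:series}
    f(u \ell v) = \begin{cases}
      \frac{1}{2} f(urv) & \text{if the rule is a tick}, \\
      f(urv) & \text{otherwise}.
    \end{cases}
  \end{equation}

  Consider the Hilbert space of real functions $g$ on words for which
  \[
    \|g\|^2 = \sum_w g(w)^2 (2k)^{-|w|}
  \]
  is finite. It contains $f$. The shifts $(R_vg)(u)=g(uv)$ are bounded
  operators on it, and $R_vR_{v'}=R_{vv'}$. Let $H$ be the closed span
  of the vectors $R_vf$, and restrict the shifts to this invariant
  subspace. By~\eqref{eq:series}, on $H$ we have
  $R_\ell=\frac{1}{2}R_r$ for a tick and $R_\ell=R_r$ for any other
  rule. Moreover $R_x \neq 0$, because $R_xf$ has the value $f(x)$ at
  the empty word.

  On $H \otimes \R^2$, represent each configuration symbol $a$ by
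  $R_a \otimes 1$, and put
  \[
    \tau = \tfrac{1}{2}, \quad
    p = 1 \otimes \begin{pmatrix} 1&0\\0&0 \end{pmatrix}, \quad
    p' = 1 \otimes \frac{1}{2}\begin{pmatrix} 1&1\\1&1 \end{pmatrix},
    \quad
    e = 1 \otimes \begin{pmatrix} 0&0\\0&1 \end{pmatrix}.
  \]
  Represent formal adjoints by adjoints. All equations hold, and the
  target is the tensor product of $R_x$ with a nonzero matrix.

  Finally, suppose that $T$ halts. Every word in the support of $f$ then
  rewrites to the last configuration of the computation, and so is no
  longer than that configuration. Hence $f$ has finite support, and $H$
  is spanned by finitely many rational functions with finite support.
  The witness is therefore over $\Q$.
\end{proof}

\subsection{Undecidability}

Proposition~\ref{prop:sound} was proved for all arrangements, which
allows us to treat quantum states at the same time. A state on a tensor
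product of finite-dimensional complex Hilbert spaces $(Q_v)_{v \in V}$
satisfies a statement when the corresponding conditional mutual
information vanishes. Finite distributions are the special case of
diagonal states.

\begin{lemma}\label{lem:quantum}
  Every quantum state has an arrangement with the two properties in
  Lemma~\ref{lem:arrangement}.
\end{lemma}
\begin{proof}
  Let $\omega$ be the state. Give the real vector space of observables
  the form $\langle a,b \rangle=\operatorname{Re}\tr(\omega ab)$, and
  divide out the null vectors. Let $H_v$ be the image of the observables
  on $Q_v$ with mean zero. Then $M_{uw}=0$ exactly when the marginal on
  $Q_u \otimes Q_w$ is a product state, that is, when $[u,w]$ holds.

  Suppose that $[u,v,w]$ holds. By the structure theorem
  of~\cite{hjpw}, there is a decomposition
  $Q_v=\bigoplus_j L_j \otimes R_j$ for which the marginal on $u,v,w$ is
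  $\bigoplus_j \lambda_j \, \omega_j \otimes \omega'_j$. Here the
  $\lambda_j$ are probabilities, $\omega_j$ is a state on
  $Q_u \otimes L_j$, and $\omega'_j$ is a state on $R_j \otimes Q_w$.
  Given $a \in H_u$, let $b_j$ be its projection onto the observables of
  $L_j$, for the form defined by $\omega_j$. Put
  $b=\bigoplus_j b_j \otimes 1$.

  We claim that $a-b$ is orthogonal to every observable $y$ on
  $Q_v \otimes Q_w$. Only the diagonal blocks of $y$ contribute. The
  $j$th block is a sum of products $y' \otimes y''$ of observables on
  $L_j$ and on $R_j \otimes Q_w$, and such a product contributes
  \[
    \lambda_j \operatorname{Re}\tr\big(\omega_j(a-b_j)y'\big)
    \tr(\omega'_j y'') = 0.
  \]
  It follows that $b$ has mean zero, that $b=M_{vu}a$, and that
  $M_{wu}a=M_{wv}b$. This is (M), up to taking adjoints.
\end{proof}

\begin{theorem}\label{thm:undecidable}
  The set of valid implications is $\Pi^0_1$-hard, and hence neither
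  decidable nor recursively enumerable, for each of the following:
  \begin{enumerate}
  \item any class of distributions containing the positive distributions
    over $\Q$;
  \item any class of distributions containing the families of Gaussian
    vectors with nonsingular joint covariance;
  \item any class of distributions containing those with a strictly
    positive polynomial density on a unit cube;
  \item the class of quantum states, and the class of quantum states of
    full rank.
  \end{enumerate}
  This holds even for implications that use only statements of the forms
  $[u,w]$ and $[u,v,w]$.
\end{theorem}
\begin{proof}
  Given a machine $T$, mark all its instructions, and compute the
  implication belonging to $\PP_T$. If $T$ does not halt, then by
  Lemma~\ref{lem:infinite} and Theorem~\ref{thm:correspondence} the
  implication is valid for all distributions and all arrangements. By
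  Lemma~\ref{lem:quantum} it is also valid for quantum states. If $T$
  halts, then $\PP_T$ has a witness over $\Q$ by Lemma~\ref{lem:finite}.
  Propositions~\ref{prop:gaussian} and~\ref{prop:positive} then give a
  counterexample in each of the listed classes.
\end{proof}

\begin{corollary}
  The implication problem for positive distributions is
  $\Pi^0_1$-complete. No computable function of an invalid implication
  bounds the alphabet sizes of its smallest positive counterexample.
\end{corollary}
\begin{proof}
  For given alphabets, the existence of a positive counterexample is a
  sentence about the ordered field $\R$, and so is
  decidable~\cite{tarski}. Trying all alphabets enumerates the invalid
  implications, and a computable bound would decide them.
\end{proof}

For unrestricted random variables the problem is strictly harder.

\begin{theorem}
  The set of implications valid for all distributions is
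  $\Pi^0_2$-hard. In particular, neither it nor its complement is
  recursively enumerable.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:infinite} and~\ref{lem:finite} and
  Theorem~\ref{thm:correspondence}, the implication belonging to $\PP_T$
  is valid exactly when $T$ signals infinitely often. Let $T$ list a
  given recursively enumerable set, and signal once for each new
  element. Whether such a set is infinite is a $\Pi^0_2$-complete
  problem~\cite{rogers}.
\end{proof}

\section{Distributions and number fields}
\label{sec:fields}

The \emph{conditional independence structure} of a distribution is the
set of all statements that it satisfies. Call a structure
\emph{realizable over $K$} when it belongs to a finite distribution over
$K$. Mat\'u\v{s}'s conjecture~\cite{matus} says that realizability over
$\R$ implies realizability over $\Q$. It does imply realizability over
the real algebraic numbers, because these satisfy the same first-order
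sentences as $\R$~\cite{tarski}. We show that no smaller field suffices.

Polynomial equations alone cannot force irrational entries on matrices
of unbounded size, since every number field has a representation by
rational matrices. But such a representation contains all conjugates of
each number. The dagger lets us ask for positive operators, and
positivity can single out one conjugate.

Let $\alpha$ be a real algebraic number. Choose rationals
$y<\alpha<y'$ such that $[y,y']$ contains no other conjugate of
$\alpha$, and put
\[
  \beta = \frac{\alpha-y}{y'-\alpha}.
\]
Then $\Q(\beta)=\Q(\alpha)$. Let $P(t)=\sum_{i=0}^d c_it^i$ be the
minimal polynomial of $\beta$ over $\Q$, scaled to have integer
coefficients. Its roots are simple, and $\beta$ is its only positive
real root.

\begin{definition}
  The presentation $\PP_\alpha$ has letters $0$ and $1$, and letters
  $n,n^{-1},j,k,e,f$ with formal adjoints. Its first equations are
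  \[
    nn^{-1}=n^{-1}n=jj=kk=1, \qquad ef=0.
  \]
  Write $g=j^*j$ and $b=k^*k$; their inverses are $jj^*$ and $kk^*$.
  Write $n_i=b^inb^{-i}$ for $0 \leq i \leq d$. The remaining equations
  say that the $n_i$ commute with each other, and that
  \[
    gng^{-1}=n^2, \qquad n_0^{c_0} n_1^{c_1} \cdots n_d^{c_d}=1.
  \]
  The target is $enf$.
\end{definition}

\begin{lemma}\label{lem:exists}
  The presentation $\PP_\alpha$ has a witness over $\Q(\alpha)$.
\end{lemma}
\begin{proof}
  Take a space with an orthogonal basis $\xi_1,\xi_2,\xi_3,\xi_4$ of
  squared lengths $1,\beta,2,1$, and write $E_{rs}$ for the matrix units
  in this basis. Let $k$ exchange $\xi_1$ and $\xi_2$, and let $j$
  exchange $\xi_1$ and $\xi_3$, each fixing the other two basis vectors.
  Then
  \[
    b = \operatorname{diag}(\beta,\beta^{-1},1,1), \qquad
    g = \operatorname{diag}(2,1,\tfrac{1}{2},1).
  \]
  Put $n=1+E_{14}$, $e=E_{11}$, and $f=E_{44}$. We get
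  $gng^{-1}=1+2E_{14}=n^2$ and $n_i=1+\beta^iE_{14}$. So the $n_i$
  commute, and $\prod_i n_i^{c_i}=1+P(\beta)E_{14}=1$. Finally $ef=0$,
  while $enf=E_{14} \neq 0$.
\end{proof}

\begin{lemma}\label{lem:forces}
  If $\PP_\alpha$ has a witness over $K$, then $\alpha \in K$.
\end{lemma}
\begin{proof}
  Again we omit $\rho$. We first use the Baumslag--Solitar relation
  $gng^{-1}=n^2$ to show that $n$ is unipotent. Let $s$ be the
  semisimple factor in the multiplicative Jordan decomposition of $n$.
  By uniqueness of that decomposition, $gsg^{-1}=s^2$. So squaring
  permutes the finitely many complex eigenvalues of $s$, and
  $s^{2^m}=s$ for some $m \geq 1$. Hence $g^m$ commutes with $s$. Being
  positive, $g$ is a real polynomial in $g^m$, so $g$ commutes with $s$
  as well. Thus $s^2=s$, and $s=1$.

  Since $ef=0$ and $enf \neq 0$, we have $n \neq 1$. The finite series
  for the logarithm therefore gives a nonzero matrix $Y=\log n$ with
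  entries in $K$. The $n_i$ are commuting unipotent matrices, so taking
  logarithms in the last equation of $\PP_\alpha$ gives
  \[
    \sum_{i=0}^d c_i \, b^iYb^{-i} = 0.
  \]
  In other words $P(B)Y=0$, where $B$ is the $K$-linear operator of
  conjugation by $b$.

  Let $P_0 \in K[t]$ be the monic polynomial of least degree with
  $P_0(B)Y=0$. It is not constant, it divides $P$, and its roots are
  eigenvalues of $B$. These are ratios of eigenvalues of the positive
  invertible operator $b$, and so are positive real numbers. By the
  choice of $\beta$ we must have $P_0(t)=t-\beta$. Hence $\beta \in K$,
  and so $\alpha \in K$.
\end{proof}

\begin{theorem}\label{thm:fields}
  For each real algebraic number $\alpha$ there is a positive
  distribution whose conditional independence structure is realizable
  over a subfield $K \subseteq \R$ if and only if $\alpha \in K$.
\end{theorem}
\begin{proof}
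  By Lemma~\ref{lem:exists} and Theorem~\ref{thm:correspondence}, the
  implication belonging to $\PP_\alpha$ fails for some positive
  distribution over $\Q(\alpha)$. Its structure is realizable over every
  $K$ that contains $\alpha$. Conversely, the implication also fails for
  any finite distribution over $K$ with the same structure. In that case
  $\PP_\alpha$ has a witness over $K$, and $\alpha \in K$ by
  Lemma~\ref{lem:forces}.
\end{proof}

\begin{corollary}
  Mat\'u\v{s}'s conjecture is false. The real algebraic numbers form the
  smallest subfield of $\R$ over which the conditional independence
  structure of every finite distribution is realizable.
\end{corollary}
\begin{proof}
  For the first claim, take $\alpha=\sqrt{2}$ in
  Theorem~\ref{thm:fields}. For the second, let $\alpha$ vary, and
  recall from the start of this section that the real algebraic numbers
  suffice.
\end{proof}

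\begin{thebibliography}{99}

\bibitem{berstelreutenauer}
J.~Berstel and C.~Reutenauer.
\newblock {\em Noncommutative Rational Series with Applications}.
\newblock Cambridge University Press, 2011.

\bibitem{boege:gaussian}
T.~Boege.
\newblock Incidence geometry in the projective plane via almost-principal
  minors of symmetric matrices.
\newblock arXiv:2103.02589, 2021.

\bibitem{boege:ingleton}
T.~Boege.
\newblock No eleventh conditional {I}ngleton inequality.
\newblock arXiv:2204.03971, 2022.

\bibitem{geigerpearl}
D.~Geiger and J.~Pearl.
\newblock Logical and algorithmic properties of conditional independence
  and graphical models.
\newblock {\em Annals of Statistics}, 21:2001--2021, 1993.

\bibitem{hjpw}
P.~Hayden, R.~Jozsa, D.~Petz, and A.~Winter.
\newblock Structure of states which satisfy strong subadditivity of
  quantum entropy with equality.
\newblock {\em Communications in Mathematical Physics}, 246:359--374, 2004.

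\bibitem{hcc}
C.~Heunen, I.~Contreras, and A.~S. Cattaneo.
\newblock Relative {F}robenius algebras are groupoids.
\newblock {\em Journal of Pure and Applied Algebra}, 217:114--124, 2013.

\bibitem{hoeffding}
W.~Hoeffding.
\newblock A class of statistics with asymptotically normal distribution.
\newblock {\em Annals of Mathematical Statistics}, 19:293--325, 1948.

\bibitem{kuhneyashfe}
L.~K{\"u}hne and G.~Yashfe.
\newblock On entropic and almost multilinear representability of matroids.
\newblock arXiv:2206.03465, 2022.

\bibitem{li}
C.~T. Li.
\newblock Undecidability of network coding, conditional information
  inequalities, and conditional independence implication.
\newblock {\em IEEE Transactions on Information Theory}, 69:3493--3510, 2023.

\bibitem{matus}
F.~Mat{\'u}{\v{s}}.
\newblock Conditional independences among four random variables {III}:
  final conclusion.
\newblock {\em Combinatorics, Probability and Computing}, 8:269--276, 1999.

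\bibitem{msz}
A.~Mehta, W.~Slofstra, and Y.~Zhao.
\newblock Positivity is undecidable in tensor products of free algebras.
\newblock arXiv:2312.05617, 2023.

\bibitem{pearlpaz}
J.~Pearl and A.~Paz.
\newblock Graphoids: a graph-based logic for reasoning about relevance
  relations.
\newblock In {\em Advances in Artificial Intelligence II}. North-Holland,
  1987.

\bibitem{post}
E.~L. Post.
\newblock Recursive unsolvability of a problem of {T}hue.
\newblock {\em Journal of Symbolic Logic}, 12:1--11, 1947.

\bibitem{renyi}
A.~R{\'e}nyi.
\newblock On measures of dependence.
\newblock {\em Acta Mathematica Academiae Scientiarum Hungaricae},
  10:441--451, 1959.

\bibitem{rogers}
H.~Rogers.
\newblock {\em Theory of Recursive Functions and Effective Computability}.
\newblock McGraw-Hill, 1967.

\bibitem{studeny}
M.~Studen{\'y}.
\newblock Conditional independence relations have no finite complete
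  characterization.
\newblock In {\em Transactions of the 11th Prague Conference}, volume~B,
  pages 377--396. Kluwer, 1992.

\bibitem{tarski}
A.~Tarski.
\newblock {\em A Decision Method for Elementary Algebra and Geometry}.
\newblock University of California Press, 1951.

\bibitem{yashfe}
G.~Yashfe.
\newblock On the recognition problem for limits of entropy functions.
\newblock arXiv:2509.06302, 2025.

\end{thebibliography}

\end{document}
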